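\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\SOut}{SOut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\title{A short proof that mapping class groups and free-group automorphism
groups have infinitely many Nielsen classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
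\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Yang's theorem that $\Mod(\Sigma_g)$ and
$\Sp_{2g}(\Z)$, $g\ge2$, and $\Aut(F_n)$, $\SAut(F_n)$, $\Out(F_n)$,
$\SOut(F_n)$, $\GL_n(\Z)$ and $\SL_n(\Z)$, $n\ge3$, have infinitely many
Nielsen classes of generating pairs. For free groups, one construction
covers every rank and both determinants, and generation follows from a
change of basis and a short induction. For surfaces, an integrality
argument replaces the computation of a root of a Dehn twist on homology.
\end{abstract}

\section{Introduction}\label{sec:intro}
The moves taking an ordered pair $(u,v)$ of elements of a group $G$ to
$(v,u)$, $(u^{-1},v)$ or $(uv,v)$ preserve the subgroup $\langle u,v\rangle$.
They generate an equivalence relation on the pairs that generate $G$, and
its classes are the \emph{Nielsen classes}. Let $\Sigma_g$ be the closed
oriented surface of genus $g$ and $\Mod(\Sigma_g)$ its group of
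orientation-preserving mapping classes. For the free group $F_n$, let
$\SAut(F_n)$ and $\SOut(F_n)$ consist of the automorphisms and outer
automorphisms of determinant one on $H_1(F_n;\Z)$. We give a short proof
of the following result.

\begin{maintheorem}[Yang \cite{Yang}]\label{thm:main}
The set of Nielsen classes of generating pairs is countably infinite for
\begin{enumerate}
\item $\Mod(\Sigma_g)$ and $\Sp_{2g}(\Z)$, whenever $g\ge2$;
\item $\Aut(F_n)$, $\Out(F_n)$, $\GL_n(\Z)$, $\SAut(F_n)$, $\SOut(F_n)$
and $\SL_n(\Z)$, whenever $n\ge3$.
\end{enumerate}
\end{maintheorem}

The case $g\ge8$ of part~(1) is due to Hirose and Monden
\cite[Theorem~1.1 and Corollary~1.2]{HM}, and the case $n\ge8$ of
part~(2) comes from the construction of Kapovich
\cite[Theorems~A and~B]{Kapovich}. All three papers distinguish pairs by
their commutators, an invariant that goes back to Nielsen. Kapovich
conjugates by a parameter, recovers generators as fixed powers, and
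compares traces. Yang reaches the remaining cases by conjugating one
generator by elements that centralize a power of it. We keep Yang's
mechanism, in the form below, and include its proof.

\begin{maintheorem}[Root-conjugation criterion, after Yang]\label{thm:criterion}
Suppose that $G=\langle x,r\rangle$ and that $q\in\langle x,r^m\rangle$
commutes with $r^m$. Let $\rho$ be a finite-dimensional representation of
$G$ over $\Q$ such that
\begin{equation}\label{eq:P}
P(t)=\tr\rho\bigl([x,q^trq^{-t}]\bigr),\qquad t\in\Z,
\end{equation}
is a nonconstant polynomial. Then $G/K$ has infinitely many Nielsen
classes of generating pairs for every normal subgroup $K$ of $G$
contained in $\ker\rho$.
\end{maintheorem}

The work lies in finding $x,r,q$ and checking the hypotheses, and this is
what we simplify.

For free groups, Yang uses one construction for $n\ge4$ and another for
$n=3$. Generation rests on three word identities, each certified by a
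table of free reductions, and two trace polynomials are found by
multiplying matrices. Kapovich's proof that $\SAut(F_n)$ is two-generated
also needs a separate word identity in rank three
\cite[Section~3]{Kapovich}. We use the same $x,r,q$ for all $n\ge3$. As in
Yang's rank-three case, $r$ is a signed permutation of order four and $q$
multiplies one basis element on both sides by another. The new ingredient
is to let $x$ cycle only $n-1$ of the basis elements. Then $x^{n-1}$ is a
product of commuting Nielsen maps, which gives $q=(x^{n-1}r^2)^2$ at once.
Moreover, $x^{-1}rq^{-1}x$ is a Nielsen map up to a sign change, so the
conjugator $q$ also serves to prove that $x$ and $r$ generate.

For surfaces, we follow Yang in combining Korkmaz's generators
\cite{Korkmaz} with a Margalit--Schleimer root \cite{MS} and conjugating
by a Dehn twist. Yang fixes the twisting curve and computes the action of
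an explicit root in a model of the surface. We show that every root of odd
degree at least three admits a suitable curve, so no formula for the root
is needed. In both families we determine only the leading coefficient
of~$P$.

Section~\ref{sec:criterion} contains the criterion and a formula for
leading coefficients. Surfaces are treated in Section~\ref{sec:surface}
and free groups in Section~\ref{sec:free}. Apart from textbook facts, we
quote three results, due to Korkmaz, Margalit--Schleimer and Gersten. Each
is stated where it is used, and each is also an input to \cite{Yang}.

\medskip
\noindent\textbf{Conventions.}
Maps are composed from right to left, and $[u,v]=uvu^{-1}v^{-1}$. In
Sections~\ref{sec:surface} and~\ref{sec:free}, $\rho$ is the action on
rational first homology, $A=\rho(x)$ and $B=\rho(r)$.

\section{The criterion and its leading coefficient}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
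Write $r_t=q^trq^{-t}$. The subgroup $\langle x,r_t\rangle$ contains
$r_t^m=r^m$, hence $q$, hence $r$. So each pair $(x,r_t)$ generates $G$,
and its image generates $G/K$.

The identities
\[
[v,u]=[u,v]^{-1},\qquad [u^{-1},v]=u^{-1}[u,v]^{-1}u,\qquad [uv,v]=[u,v]
\]
show that a Nielsen class determines the commutator up to conjugacy and
inversion. Since $\rho$ descends to $G/K$, the function $\tr\rho([u,v])$
takes at most two values on each Nielsen class of $G/K$. It takes
infinitely many values on the images of the pairs $(x,r_t)$.
\end{proof}

\begin{lemma}[Leading coefficient]\label{lem:leading}
Let $N$ be the endomorphism $w\mapsto\varphi(w)v$ of a finite-dimensional
vector space, where $v$ is a vector and $\varphi$ a linear form. For
endomorphisms $X_1,\ldots,X_k$ and signs $e_1,\ldots,e_k$, the coefficient
of $t^k$ in the polynomial
\[
\tr\bigl(X_1(I+e_1tN)\cdots X_k(I+e_ktN)\bigr)
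\]
is $\prod_{i=1}^k e_i\varphi(X_iv)$.
\end{lemma}
\begin{proof}
The coefficient is $e_1\cdots e_k\tr(X_1N\cdots X_kN)$. Now use
$NXN=\varphi(Xv)N$ and $\tr(XN)=\varphi(Xv)$.
\end{proof}

\section{Mapping class groups}\label{sec:surface}
Let $g\ge2$. Choose the sign of the intersection form $\omega$ so that the
Dehn twist about a simple closed curve $d$ acts by
\begin{equation}\label{eq:twist}
\rho(T_d)=I+N_d,\qquad N_d(w)=\omega([d],w)[d].
\end{equation}
Note that $N_d^2=0$. We use two published results.
\begin{itemize}
\item (Korkmaz \cite[Theorem~5]{Korkmaz}, with the boundary capped.)
Let $c,c_1,\ldots,c_{2g}$ be the Humphries curves: $c_i$ meets $c_{i+1}$
once, $c$ meets $c_4$ once, and all other pairs are disjoint. Then
$x=T_{c_{2g}}\cdots T_{c_2}T_{c_1}$ and $T_c$ generate $\Mod(\Sigma_g)$.
\item (Margalit--Schleimer \cite{MS}.) The Dehn twist about a
nonseparating curve has a root of degree $2g-1$ in $\Mod(\Sigma_g)$.
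\end{itemize}
Fix this $x$, and fix any $r$ with $r^m=T_c$ for an odd integer $m\ge3$.
Put $\gamma=[c]$, and let $\gamma^\perp$ be its $\omega$-orthogonal
complement in $H_1(\Sigma_g;\Q)$.

\begin{lemma}\label{lem:root}
The map $B$ fixes $\gamma$, and the quadratic form $\omega(v,Bv)$ is not
identically zero on $\gamma^\perp$.
\end{lemma}
\begin{proof}
Since $B$ commutes with $N_c=B^m-I$, it preserves the image $\Q\gamma$ of
$N_c$. Its eigenvalue there is a rational $m$th root of unity, so
$B\gamma=\gamma$. As $B$ preserves $\omega$, it preserves $\gamma^\perp$
and acts trivially on $H_1(\Sigma_g;\Q)/\gamma^\perp$.

Suppose that the quadratic form vanishes on $\gamma^\perp$. Polarization
gives
\[
0=\omega(v,Bw)+\omega(w,Bv)=\omega(v,Bw-B^{-1}w)
\qquad(v,w\in\gamma^\perp),
\]
so $B^2$ is the identity on $\gamma^\perp/\Q\gamma$. The same holds for
$B^m$, and therefore for $B$, because $m$ is odd. Thus $B$ is unipotent.
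Taking logarithms in $B^m=I+N_c$ gives $B=I+N_c/m$. But then
$B[c_4]=[c_4]\pm\gamma/m$ is not an integral class, a contradiction.
\end{proof}

\begin{proposition}\label{prop:surface}
There is a Dehn twist $q$ such that $x,r,q$ satisfy the hypotheses of
Theorem~\ref{thm:criterion} for $G=\Mod(\Sigma_g)$.
\end{proposition}
\begin{proof}
Let $\Sigma'$ be the complement of a small open regular neighborhood of
$c\cup c_4$. It has genus $g-1$ and one boundary component, and it
contains $c_2$. With $V=H_1(\Sigma';\Q)$ we have
$\gamma^\perp=V\oplus\Q\gamma$.

For $v\in\gamma^\perp$, adding a multiple of $\gamma$ to $v$ does not
change $\omega(v,Bv)$. So this form is nonzero on $V$ by
Lemma~\ref{lem:root}. The form $\omega(v,Av)$ is also nonzero on $V$.
Indeed, $T_{c_2}T_{c_1}(c_2)=c_1$ by the braid relation, and the other
factors of $x$ fix $c_1$, so $x(c_2)=c_1$ meets $c_2$ once.

The product of the two forms is a nonzero homogeneous polynomial on $V$,
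so it is nonzero at some primitive integral class $v$. Every primitive
class in $H_1(\Sigma';\Z)$ is represented by a simple closed curve in
$\Sigma'$ (cap the boundary and apply \cite[Proposition~6.2]{FM}). Let
$d\subset\Sigma'$ represent $v$, and put $q=T_d$.

Since $d$ misses $c$, the twist $q$ commutes with $r^m=T_c$. Korkmaz's
theorem gives $\langle x,r^m\rangle=G$, so $q\in\langle x,r^m\rangle$ and
$G=\langle x,r\rangle$. By \eqref{eq:twist},
\[
P(t)=\tr\bigl(A(I+tN_d)\,B(I-tN_d)\,A^{-1}(I+tN_d)\,B^{-1}(I-tN_d)\bigr).
\]
Every symplectic map $X$ satisfies $\omega(v,X^{-1}v)=-\omega(v,Xv)$.
Hence, by Lemma~\ref{lem:leading}, the coefficient of $t^4$ is
$\omega(v,Av)^2\,\omega(v,Bv)^2\ne0$.
\end{proof}

\section{Automorphism groups of free groups}\label{sec:free}
Let $n\ge3$, and let $a_1,\ldots,a_{n-1},b$ be a basis of $F_n$. A
\emph{letter} is a basis element or its inverse. When we define an
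automorphism, basis elements that are not mentioned are fixed. For letters
$u\ne v^{\pm1}$, the \emph{Nielsen map} $E(u,v)$ sends $u$ to $uv$.
Gersten \cite{Gersten} showed that the Nielsen maps generate $\SAut(F_n)$.
Nielsen maps with the same second argument commute, and
\begin{equation}\label{eq:rules}
E(u,v)^{-1}=E(u,v^{-1}),\qquad \pi E(u,v)\pi^{-1}=E(\pi(u),\pi(v))
\end{equation}
for every signed permutation $\pi$ of the basis.

Put $\varepsilon=(-1)^n$, choose $s\in\{1,-1\}$, and define
\begin{equation}\label{eq:generators}
\begin{aligned}
p&:\ a_1\mapsto a_2\mapsto\cdots\mapsto a_{n-1}\mapsto a_1,\quad
     b\mapsto b^{\varepsilon},
 &\qquad x&=E(a_1,b)\,p,\\
r&:\ a_1\mapsto b\mapsto a_1^{-1},\quad a_2\mapsto a_2^{s},
 &\qquad q&:\ a_1\mapsto ba_1b.
\end{aligned}
\end{equation}
Then $\det A=1$ and $\det B=s$. The map $r$ cyclically permutes the set
$U=\{a_1,b,a_1^{-1},b^{-1}\}$, and $r^2$ is the involution inverting $a_1$
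and $b$. The map $x$ is the change of basis
\begin{equation}\label{eq:basis}
(a_1,\ldots,a_{n-2},a_{n-1},b^{\varepsilon})\longmapsto
(a_2,\ldots,a_{n-1},a_1b,b).
\end{equation}
To find $x^{-1}fx$, one therefore writes $f$ in the right-hand basis and
reads the same formulas in the left-hand basis.

\begin{lemma}[The conjugator]\label{lem:conjugator}
We have $q=(x^{n-1}r^2)^2$, and $q$ commutes with $r^2$.
\end{lemma}
\begin{proof}
The map $x^{n-1}$ fixes $b$, since $\varepsilon^{n-1}=1$. It sends $a_1$
to $a_1b$, so it sends $a_i=x^{i-1}(a_1)$ to $x^{i-1}(a_1b)=a_ib^{\pm1}$.
Thus $x^{n-1}=E(a_1,b)h$, where $h$ is a product of maps
$E(a_i,b)^{\pm1}$ with $i\ge2$. By \eqref{eq:rules},
$r^2x^{n-1}r^2=E(a_1^{-1},b^{-1})h^{-1}$. All these Nielsen maps commute,
so
\[
(x^{n-1}r^2)^2=E(a_1,b)\,E(a_1^{-1},b^{-1})=q.
\]
Conjugation by $r^2$ exchanges the two commuting factors of $q$.
\end{proof}

\begin{lemma}[Generation]\label{lem:generation}
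The group $H=\langle x,r\rangle$ is $\SAut(F_n)$ if $s=1$, and is
$\Aut(F_n)$ if $s=-1$.
\end{lemma}
\begin{proof}
In view of the determinants, it suffices to show that $H$ contains every
Nielsen map. For $2\le j\le n-1$, put
\[
W_j=E(a_1,a_j)\,E(b^{-1},a_j):\qquad a_1\mapsto a_1a_j,\quad
b\mapsto a_j^{-1}b.
\]

\emph{Step 1: $W_{n-1}\in H$.}
Define $\sigma:a_1\mapsto a_1^s$ and $\tau:b\mapsto b^s$. Conjugation by
$r$ exchanges $\sigma$ and $\tau$, and $\tau\sigma\in\{1,r^2\}\subset H$.
By Lemma~\ref{lem:conjugator}, $H$ contains
\[
rq^{-1}:\qquad a_1\mapsto a_1ba_1,\qquad
b\mapsto a_1^{-1}=b\,(a_1b)^{-1},\qquad a_2\mapsto a_2^s.
\]
This map fixes $a_1b$, so \eqref{eq:basis} gives
\[
x^{-1}(rq^{-1})x=E(b^{\varepsilon},a_{n-1})^{-1}\sigma .
\]
The two factors on the right commute, since $n-1\ne1$. Recall that $r$ is
transitive on $U$ and sends $a_{n-1}$ to $a_{n-1}^{\pm1}$. Conjugating by
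powers of $r$, and inverting if necessary, we find
$E(a_1,a_{n-1})\tau$ and $\sigma E(b^{-1},a_{n-1})$ in $H$. Hence
\[
W_{n-1}=E(a_1,a_{n-1})\tau\cdot\tau\sigma\cdot\sigma E(b^{-1},a_{n-1})
\in H.
\]

\emph{Step 2: $E(b^{-\varepsilon},a_1)\in H$.}
Suppose that $W_j\in H$. This map fixes $a_2,\ldots,a_{n-1}$ and $a_1b$,
and sends $b^{-1}$ to $b^{-1}a_j$. So \eqref{eq:basis} gives
\[
x^{-1}W_jx=E(b^{-\varepsilon},a_{j-1})\in H.
\]
If $j\ge3$, conjugation by powers of $r$ shows that $E(u,a_{j-1})\in H$
for all $u\in U$, and so $W_{j-1}\in H$. Descending from $j=n-1$ to $j=2$
proves the claim.

\emph{Step 3: all Nielsen maps lie in $H$.}
The conjugates of $E(b^{-\varepsilon},a_1)^{\pm1}$ by powers of $r$ are
all eight Nielsen maps $E(u,v)$ with $u,v\in U$. One of them is
$E(a_1,b)$, so $p\in H$. Ignoring signs, $p$ and $r$ permute the basis by
the cycle $(a_1\,\cdots\,a_{n-1})$ and the transposition $(a_1\ b)$, which
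generate the symmetric group. Thus $\langle p,r\rangle$ carries $U$ to
$\{u^{\pm1},v^{\pm1}\}$ for any two distinct basis elements $u,v$. By
\eqref{eq:rules}, every Nielsen map belongs to $H$.
\end{proof}

\begin{lemma}[Separation]\label{lem:separation}
For the elements in \eqref{eq:generators}, $P(t)$ is a quadratic
polynomial with leading coefficient $-4$.
\end{lemma}
\begin{proof}
We keep the names $a_i,b$ for their homology classes and write $a_i^*$ for
the coordinate forms. Then
\[
\rho(q)w=w+2a_1^*(w)\,b,\qquad
\rho(xqx^{-1})w=w+2\varepsilon a_2^*(w)\,b.
\]
Put $\varphi=2(\varepsilon a_2^*-a_1^*)$ and $N(w)=\varphi(w)b$. Both
coordinate forms vanish on $b$, so $N^2=0$ and
\[
\rho(q^{-t}xq^t)=\rho(q)^{-t}\rho(xqx^{-1})^tA=(I+tN)A.
\]
The commutator in \eqref{eq:P} is conjugate to $[q^{-t}xq^t,r]$. Therefore
\[
P(t)=\tr\bigl(ABA^{-1}(I-tN)\,B^{-1}(I+tN)\bigr).
\]
Since $ABA^{-1}b=-\varepsilon a_2$ and $B^{-1}b=a_1$,
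Lemma~\ref{lem:leading} shows that the coefficient of $t^2$ is
$-\varphi(-\varepsilon a_2)\varphi(a_1)=-4$.
\end{proof}

\begin{remark}
For $n=3$ and $s=1$, the Nielsen class of the starting pair $(x,r)$ is not
new. Kapovich's rank-three generators $g,h$ \cite[Section~3]{Kapovich},
written in the basis $(a_1,b^{-1},a_2^{-1})$, satisfy $g=(xr^2)^{-1}$ and
$h=rg$. Yang's family for $\SAut(F_3)$ also starts from Kapovich's class.
Lemma~\ref{lem:generation} replaces the word identities with which they
prove generation.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:criterion} applies to $\Mod(\Sigma_g)$ by
Proposition~\ref{prop:surface}. The image of $\rho$ is $\Sp_{2g}(\Z)$
\cite[Theorem~6.4]{FM}, so the choices $K=1$ and $K=\ker\rho$ give
infinitely many classes for the groups in part~(1).

By Lemmas~\ref{lem:conjugator}--\ref{lem:separation}, the criterion also
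applies, with $m=2$, to $\SAut(F_n)$ and $\Aut(F_n)$. Their images under
$\rho$ are $\SL_n(\Z)$ and $\GL_n(\Z)$, because Nielsen maps induce all
elementary matrices. The choices $K=1$, $K=\Inn(F_n)$ and $K=\ker\rho$
give the six groups in part~(2). All of these groups are countable, so in
each case the number of classes is countably infinite.
\end{proof}

\section*{AI Declaration}
The arguments and text of this note were produced by an AI system. No
step depends on a computer calculation.

\end{document}
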